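\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Zakharov's bound on maximal intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short elementary proof that for $n \ge 2$ a maximal intersecting family of $n$-element sets has at most $e^{-\sqrt n/36}n^n$ members. This recovers Zakharov's bound $e^{-n^{1/2+o(1)}}n^n$ and removes the $o(1)$ term from it. The only tool is a greedy form of the Erd{\H o}s--Lov{\'a}sz encoding procedure.
\end{abstract}

\section{Introduction}

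Let $\F$ be an \emph{$n$-uniform} family, that is, a collection of $n$-element sets. It is \emph{intersecting} if no two of its members are disjoint, and \emph{maximal} intersecting if this property is lost whenever a further $n$-element set is added, even one that uses new points. A \emph{cover} of $\F$ is a finite set which meets every member of $\F$, and the \emph{covering number} $\tau(\F)$ is the least size of a cover. Every member of an intersecting family is a cover, so $\tau(\F) \le n$. For maximal families equality holds, since a smaller cover could be padded with new points and added to $\F$.

Erd{\H o}s and Lov{\'a}sz \cite{EL} showed that a maximal intersecting $n$-uniform family has at most $n^n$ members. Their estimate was improved by Tuza \cite{Tu}, Cherkashin \cite{Ch}, Arman and Retter \cite{AR}, and Frankl \cite{F}, who saved a factor of $e^{cn^{1/4}}$. Zakharov \cite{Z} then proved that
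\begin{equation}\label{z1}
|\F| \le e^{-n^{1/2+o(1)}} n^n.
\end{equation}
For a long time the largest known examples had size about $(n/2)^n$, see \cite{FOT}. Recently Frankl, Wang, Yang and Zhang \cite{FWYZ} constructed examples of size at least $e^{-50\sqrt{n\log n}}n^n$ for all large $n$, so the exponent $1/2$ in (\ref{z1}) is optimal. To our knowledge, the argument of \cite{Z} has so far been the only proof of (\ref{z1}). Here we give a much shorter one, which also yields a slightly better bound:

\begin{theorem}\label{el}
For $n \ge 2$, every maximal intersecting $n$-uniform family $\F$ satisfies
$$
|\F| \le e^{-\sqrt n/36}\, n^n.
$$
\end{theorem}

As in \cite{Z}, we derive this from a weighted count of covers. A cover is \emph{minimal} if none of its proper subsets is a cover. For an $n$-uniform family $\A$, write $\T(\A)$ for the set of its minimal covers and put
$$
w(\A) = \sum_{T \in \T(\A)} n^{-|T|}.
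$$
The method of Erd{\H o}s and Lov{\'a}sz gives $w(\A) \le 1$, see Tuza \cite{Tu}. The general result behind (\ref{z1}) is \cite[Theorem 1.2]{Z}: if $\varepsilon > 0$, $n > n_0(\varepsilon)$ and $\A$ is intersecting, then
\begin{equation}\label{z2}
\sum_{T \in \T(\A),\ |T| \le n} n^{-|T|} \le \exp\left(1 - \frac{\tau(\A)^{3/2-\varepsilon}}{n}\right).
\end{equation}
We prove this with no $\varepsilon$ and no restriction on the size of the covers:

\begin{theorem}\label{main}
Every intersecting $n$-uniform family $\A$ with $\tau(\A) \ge 2$ satisfies
$$
w(\A) \le \exp\left(-\frac{\tau(\A)^{3/2}}{36n}\right).
$$
\end{theorem}

If $\F$ is maximal intersecting, then its members are covers of size $\tau(\F) = n$, hence minimal covers. So $n^{-n}|\F| \le w(\F)$, and Theorem \ref{main} implies Theorem \ref{el}.

Here is the idea of the proof. The Erd{\H o}s--Lov{\'a}sz procedure tries to guess a minimal cover $T$ one point at a time: at step $j$ it takes a set $A_j \in \A$ which is not yet covered and picks one of its points. Uniform guessing succeeds with probability at least $n^{-|T|}$, and this is why $w(\A) \le 1$. There are two ways to do better. If $|A_j \cap T| \ge 2$, then step $j$ has at least two correct guesses. If $|A_j \cap T| = 1$, then the other points of $A_j$ are wrong guesses at all later steps. We do not know which case occurs, so we give these points $2/3$ of the usual weight until one of them is picked. In the first case the set $A_j$ costs a factor of $2/3$ at most once and earns a factor of at least $2$. In the second case it costs nothing, and we gain whenever a later set overlaps it. To make the overlaps large, we choose each set greedily.

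Both sources of gain are taken from Zakharov \cite[Section 2.5]{Z}, as is the observation that intersecting sets of low degree must overlap substantially. The use of low degree subfamilies goes back to Frankl \cite{F}. In \cite{Z} these ideas are applied to a subfamily of at most $\sqrt{\tau(\A)}$ sets with bounded degrees. Most of that paper is spent on finding such a subfamily inside a minimal counterexample, by means of a decomposition into clusters, the spread lemma \cite{Al}, the LYM and Bollob{\'a}s inequalities, and estimates for the moments of the degrees. The new ingredients here are the biased guess and the greedy choice. They allow us to work directly with $\A$, and none of those steps is needed.

In Section \ref{sec2} we define the procedure and prove three short lemmas about it. Section \ref{sec3} combines them to obtain Theorem \ref{main} and (\ref{z2}), and we close with two remarks in Section \ref{sec4}. The proof uses no outside results.

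\section{Auxiliary results}\label{sec2}

Throughout this section $\A$ is an intersecting $n$-uniform family and $\tau = \tau(\A)$.

\subsection{Generating minimal covers}

\paragraph{Procedure.} Start with $S_0 = \emptyset$. Before step $i \ge 1$ we have sets $A_1, \ldots, A_{i-1} \in \A$ and a set of points $S_{i-1} = \{x_1, \ldots, x_{i-1}\}$. If $S_{i-1}$ covers $\A$, stop and output it. Otherwise step $i$ goes as follows.
\begin{enumerate}
\item Let $U_i$ be the union of those $A_j$, $j < i$, for which $|A_j \cap S_{i-1}| = 1$.
\item Among the members of $\A$ disjoint from $S_{i-1}$, let $A_i$ be one with the most points in $U_i$, ties being broken by a rule fixed in advance. Put $k_i = |A_i \cap U_i|$.
\item Pick a point $x_i \in A_i$ and put $S_i = S_{i-1} \cup \{x_i\}$.
\end{enumerate}

The only freedom is in the choice of the points $x_i$. A \emph{run} is a sequence of choices $R = (x_1, \ldots, x_s)$ after which the procedure stops, and we write $R \to T$ if its output $S_s$ equals $T$. Since $A_i$ avoids $S_{i-1}$, the points $x_i$ are distinct and so are the sets $A_i$. In particular, $s = |T| \ge \tau$.

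Given a run $R \to T$, call a set $A_j$ \emph{tangent} if $|A_j \cap T| = 1$. The other sets $A_j$ meet $T$ at least twice. Define
$$
K(R) = k_1 + \ldots + k_s, \qquad D(R) = |\{j : A_j \text{ is not tangent}\}|.
$$

\begin{lemma}\label{many}
Every minimal cover $T$ of $\A$ satisfies
$$
\sum_{R \to T} 2^{-D(R)} \ge 1.
$$
\end{lemma}

\begin{proof}
Pick each $x_i$ uniformly at random from $A_i \cap T$, which is non-empty because $T$ is a cover. The sets $S_i$ grow inside $T$, and by minimality the procedure stops exactly when $S_i = T$. A given run $R \to T$ occurs with probability $\prod_i |A_i \cap T|^{-1} \le 2^{-D(R)}$, and these probabilities add up to $1$.
\end{proof}

\subsection{Biased guessing}

We now make the choices without knowing $T$. At step $i$, give weight $2/3$ to the points of $A_i \cap U_i$ and weight $1$ to the points of $A_i \setminus U_i$, and pick $x_i$ with probability proportional to its weight. Let $p(R)$ be the probability of obtaining the run $R$. Different runs are mutually exclusive, so
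\begin{equation}\label{total}
\sum_R p(R) \le 1.
\end{equation}

\begin{lemma}\label{prob}
Every run $R \to T$ satisfies
$$
p(R) \ge n^{-|T|} \left(\frac23\right)^{D(R)} e^{K(R)/(3n)}.
$$
\end{lemma}

\begin{proof}
The total weight at step $i$ is $n - k_i/3 \le n e^{-k_i/(3n)}$. So it is enough to show that there are at most $D(R)$ steps with $x_i \in U_i$. At such a step there is $j < i$ with $|A_j \cap S_{i-1}| = 1$ and $|A_j \cap S_i| = 2$. This set $A_j$ is not tangent, and for a given $j$ the two equalities hold for at most one $i$.
\end{proof}

\subsection{Large overlaps}

The next lemma is where the intersecting property and the greedy choice of $A_i$ do their work.

\begin{lemma}\label{overlap}
If $\tau \ge 2$, then every run $R$ satisfies
$$
K(R) + \frac{\sqrt\tau}{2} D(R) \ge \frac{\tau^{3/2}}{12}.
$$
\end{lemma}

\begin{proof}
Write $R = (x_1, \ldots, x_s)$, $K = K(R)$ and $D = D(R)$. A tangent set $A_j$ contains $x_j$ and no other point of the run. Therefore
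\begin{equation}\label{inside}
A_j \subset U_i \quad \text{whenever $A_j$ is tangent and } j < i \le s.
\end{equation}
Let $H$ be the set of points which lie in more than $\sqrt\tau$ tangent sets. By (\ref{inside}), a point of $H$ is counted in $k_i$ for every tangent set $A_i$ containing it, except possibly the first one. Hence $K \ge \lfloor \sqrt\tau \rfloor |H| \ge \sqrt\tau\, |H|/2$, and we are done if $|H| \ge \tau/2$.

Suppose now that $|H| < \tau/2$ and put $t = \lfloor \tau/2 \rfloor$. Note that $t + 1 \le \tau \le s$. Since $|H \cup S_t| < \tau$, some $B \in \A$ is disjoint from $H \cup S_t$. Let $1 \le i \le t$. At least $i - D$ of the sets $A_1, \ldots, A_i$ are tangent. Each of these lies in $U_{i+1}$ by (\ref{inside}), and meets $B$ because $\A$ is intersecting. As $B$ avoids $H$, no point of $B$ lies in more than $\sqrt\tau$ of them, and so $|B \cap U_{i+1}| \ge (i-D)/\sqrt\tau$. As $B$ also avoids $S_i$, it was a candidate for $A_{i+1}$. Thus
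$$
k_{i+1} \ge |B \cap U_{i+1}| \ge \frac{i-D}{\sqrt\tau}.
$$
We sum over $i = 1, \ldots, t$ and use $\tau/3 \le t \le \tau/2 \le t+1$ to get
\[
K \ge \frac{t(t+1)}{2\sqrt\tau} - \frac{tD}{\sqrt\tau} \ge \frac{\tau^{3/2}}{12} - \frac{\sqrt\tau}{2} D. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\A$ be an intersecting $n$-uniform family with $\tau = \tau(\A) \ge 2$, and put $M = \exp\left(\tau^{3/2}/(36n)\right)$. Since $4/3 > e^{1/6}$ and $\sqrt\tau \le n$, Lemma \ref{overlap} shows that every run $R$ satisfies
\begin{equation}\label{gain}
\left(\frac43\right)^{D(R)} e^{K(R)/(3n)} \ge \exp\left(\frac{1}{3n}\left(K(R) + \frac{\sqrt\tau}{2} D(R)\right)\right) \ge M.
\end{equation}
By Lemma \ref{prob}, it follows that $p(R) \ge M n^{-|T|}\, 2^{-D(R)}$ whenever $R \to T$. Now (\ref{total}) and Lemma \ref{many} give
$$
1 \ge \sum_{T \in \T(\A)} \sum_{R \to T} p(R) \ge M \sum_{T \in \T(\A)} n^{-|T|} \sum_{R \to T} 2^{-D(R)} \ge M\, w(\A).
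$$
This proves Theorem \ref{main}, and with it Theorem \ref{el}. \qed

\medskip

Let us check that (\ref{z2}) follows in its whole range. Inequality (\ref{gain}) holds with $M = 1$ for every value of $\tau$, so the same computation always gives $w(\A) \le 1$. This settles the case $\tau \le n^{2/3}$, where the right-hand side of (\ref{z2}) is at least $1$. If $\tau > n^{2/3}$ and $n \ge 36^{3/(2\varepsilon)}$, then $\tau \ge 2$ and $\tau^{\varepsilon} \ge 36$, so Theorem \ref{main} gives $w(\A) \le \exp\left(-\tau^{3/2-\varepsilon}/n\right)$.

\section{Remarks}\label{sec4}

Maximality entered the proof of Theorem \ref{el} only through the equality $\tau(\F) = n$. The bound therefore also holds for intersecting $n$-uniform families with no proper $2$-colouring, which are studied in \cite{EL} and \cite{Ch}. Indeed, if such a family had a cover of size less than $n$, then colouring the cover red and all other points blue would leave no member monochromatic.

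Let $m(n)$ be the largest size of an intersecting $n$-uniform family with covering number $n$. Our bound and the construction in \cite{FWYZ} show that for all large $n$
$$
\frac{\sqrt n}{36} \le \log \frac{n^n}{m(n)} \le 50\sqrt{n \log n}.
$$
We have not optimized the constant $36$, and we do not know whether either side has the correct order of magnitude.

\begin{thebibliography}{9}

\bibitem{Al} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{AR} A. Arman and T. Retter, An upper bound for the size of a $k$-uniform intersecting family with covering number $k$, \emph{J. Combin. Theory Ser. A} 147 (2017), 18--26.

\bibitem{Ch} D. Cherkashin, About maximal number of edges in hypergraph-clique with chromatic number 3, \emph{Mosc. J. Comb. Number Theory} 1(3) (2011), 3--11.

\bibitem{EL} P. Erd{\H o}s and L. Lov{\'a}sz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J{\'a}nos Bolyai 10, North-Holland, 1975, 609--627.

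\bibitem{F} P. Frankl, A near-exponential improvement of a bound of Erd{\H o}s and Lov{\'a}sz on maximal intersecting families, \emph{Combin. Probab. Comput.} 28 (2019), 733--739.

\bibitem{FOT} P. Frankl, K. Ota and N. Tokushige, Covers in uniform intersecting families and a counterexample to a conjecture of Lov{\'a}sz, \emph{J. Combin. Theory Ser. A} 74 (1996), 33--42.

\bibitem{FWYZ} P. Frankl, J. Wang, Y. Yang and Y. Zhang, The maximum size of intersecting $k$-graphs with covering number $k$, preprint, arXiv:2610.37315 (2026).

\bibitem{Tu} Zs. Tuza, Inequalities for minimal covering sets in set systems of given rank, \emph{Discrete Appl. Math.} 51 (1994), 187--195.

\bibitem{Z} D. Zakharov, On the size of maximal intersecting families, \emph{Combin. Probab. Comput.} 33 (2024), 32--49; arXiv:2010.02541. Theorem and section numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
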